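\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\TE}{\mathfrak{T}_E}
\newcommand{\op}[1]{\operatorname{#1}}

\numberwithin{equation}{section}

\begin{document}

\title[Rank stability via Kummer theory]{Rank stability of elliptic curves \\ in non-abelian extensions via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rank stability, Selmer groups of elliptic curves, Kummer theory, Malle's conjecture}
\subjclass[2020]{11G05, 11R45}

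\begin{abstract}
Let $E_{/\Q}$ be an elliptic curve whose $p$-Selmer group vanishes over an abelian field $K\supseteq\Q(\mu_{p^n})$. Under further hypotheses, Pathak and Ray proved that the $p$-Selmer group also vanishes over infinitely many fields $L\supset K$ with $\op{Gal}(L/\Q)\simeq\op{Gal}(K/\Q)\ltimes\Z/p^n\Z$, and they bounded the number of these fields from below. We give a short proof of their theorem by writing the fields down as radical extensions of $K$. No duality theorem or Tauberian theorem is needed. The argument requires fewer hypotheses, and for $n\geq 2$ it raises the exponent in the lower bound to its optimal value.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting and historical background}
For an elliptic curve $E$ over a number field $L$, the group $E(L)$ is finitely generated. The usual way to bound its rank is to choose a prime $p$ and embed $E(L)/pE(L)$ in the finite group $\op{Sel}_p(E/L)$, the \emph{$p$-Selmer group}. When this group vanishes, $E(L)$ has rank zero and contains no point of order $p$.

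It is natural to fix $E$ and ask how often the rank stays the same as $L$ runs through extensions with a prescribed Galois group. For cyclic groups of prime order, there are conjectures of David, Fearnley and Kisilevsky \cite{DFK}. Mazur and Rubin \cite{MR} constructed many cyclic extensions of prime power degree in which a simple abelian variety gains no points, and Brau \cite{Brau} studied when a trivial $p$-Selmer group stays trivial in a Galois extension of degree $p$. Pathak and Ray treated certain metabelian groups in \cite{PR} and $p$-groups in \cite{PR2}. More recently, Fischer and Nordentoft \cite{FN} obtained results for general abelian groups through the non-vanishing of $L$-values.

The extensions with a fixed abelian kernel and a fixed quotient field have been counted by Alberts \cite{Alberts} and Alberts--O'Dorney \cite{AO}, who also allow local conditions. These works, like \cite{PR}, combine global duality in Galois cohomology with a Tauberian theorem. In this paper, we prove the main theorem of \cite{PR} without either tool.

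\subsection{Statement of the main result}
Let $p$ be an odd prime, $n\geq1$, $q:=p^n$ and $T:=\Z/q\Z$. Fix a finite Galois extension $K/\Q$ with group $B$, and a character $\chi_0:B\to(\Z/q\Z)^\times$. We realize $\G:=B\ltimes T$ as the set $T\times B$ with the product
\[(t,\sigma)(t',\sigma')=(t+\chi_0(\sigma)t',\,\sigma\sigma').\]
Following \cite{PR}, a Galois number field $L\supseteq K$ is called a \emph{$(\G,K)$-extension} if some isomorphism $\op{Gal}(L/\Q)\simeq\G$ carries $\op{Gal}(L/K)$ onto $T$.

Fix also an elliptic curve $E_{/\Q}$, and let $\rho_{E,p}:\op{G}_\Q\to\op{GL}_2(\F_p)$ be the representation on $E[p]$. We write $N_{\G,K}(E;x)$ for the number of $(\G,K)$-extensions $L$ with discriminant $|\Delta_L|\leq x$ and $\op{Sel}_p(E/L)=0$. Estimates are for $x\to\infty$. As in the proof given in \cite{PR}, the implied constants depend on the fixed curve $E$ as well as on $\G$ and $K$.

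\begin{theorem}[Pathak--Ray {\cite[Theorem 1.1]{PR}}]\label{thm PR}
Let $p\geq5$, let $B$ be abelian, and suppose that
\begin{enumerate}
\item\label{c1} $\op{Sel}_p(E/K)=0$,
\item\label{c2} $\mu_{p^n}\subset K$,
\item\label{c3} $\chi_0$ is nontrivial modulo $p$,
\item\label{c4} $K\cap\Q(E[p])=\Q(\mu_p)$,
\item\label{c5} $\rho_{E,p}$ is surjective.
\end{enumerate}
Then $\op{Sel}_p(E/L)=0$, and hence $\op{rank}E(L)=0$, for infinitely many $(\G,K)$-extensions $L$. More precisely,
\[N_{\G,K}(E;x)\gg x^{\frac{1}{|B|(p^n-1)}}(\log x)^{p^{n-1}(p-1)\alpha-1},\qquad\text{where}\quad \alpha:=\frac{p^2-p-1}{[K:\Q(\mu_p)](p-1)(p^2-1)}.\]
\end{theorem}

Our argument gives the following stronger statement, in which $p$ may be $3$ and $B$ need not be abelian.

\begin{theorem}\label{main thm}
Suppose that \eqref{c1} and \eqref{c2} hold. Then
\[N_{\G,K}(E;x)\gg x^{\frac{1}{|B|(p^n-p^{n-1})}}(\log x)^{(p-1)\delta-1},\]
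where $\delta>0$ is the density of the set of primes $\TE$ in Definition \ref{def TE}. If \eqref{c4} and \eqref{c5} hold as well, then $\delta=\alpha$.
\end{theorem}

Theorem \ref{thm PR} follows at once. For $n=1$ the two bounds coincide. For $n\geq2$ the power of $x$ in Theorem \ref{main thm} is strictly larger, which outweighs any power of $\log x$. This power of $x$ cannot be improved, since by \cite{Alberts,AO} the number of all $(\G,K)$-extensions with $|\Delta_L|\leq x$ is $x^{1/(|B|(p^n-p^{n-1}))+o(1)}$. We shall not use this last fact.

\subsection{Method of proof}
The Selmer group stays trivial in a $p$-extension of $K$ which is split at $p$ and at the bad primes, and is ramified only above $\TE$. This criterion and the set $\TE$ are taken from \cite[Section 2]{PR}; the primes of $\TE$ are \emph{silent} in the sense of Mazur and Rubin \cite{MR}. In Section \ref{s 2} we prove the criterion by restricting a class to inertia, which avoids the Cassels--Tate sequence used in \cite{PR}.

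The main simplification is in the construction of the fields. In \cite{PR}, they come from cohomology classes counted by Wiles' formula, and the dual Selmer group is controlled by a separate Chebotarev argument. In Section \ref{s 3} we instead take $L=K(\sqrt[q]{\theta(b)})$, where $b\in K^\times$ and $\theta$ is a twisted norm. This is an explicit form of the classical wreath product solution of split embedding problems with abelian kernel, cf.\ \cite[Chapter IV]{MM}. The splitting conditions become a congruence on $b$, and the ramification can be read off from the factorization of $b$. To find enough elements $b$, we need only the finiteness of a ray class group.

We vary $b$ by $p^{n-1}$-th powers. The idea of twisting one fixed extension by classes of order $p$ appears for nilpotent groups in Kl\"uners--Malle \cite{KM} and in \cite{PR2}. In Section \ref{s 4} the resulting fields are counted by an elementary estimate, so that Chebotarev's theorem, applied once, is the only analytic input. No result of \cite{PR} is assumed in the proof.

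\section{\bf Vanishing of $p$-Selmer groups in $p$-extensions}\label{s 2}

From now on we assume \eqref{c1} and \eqref{c2}. In particular, $E(K)[p]=0$ and $K$ is totally complex. Let $D$ be the product of $p$ and the primes of bad reduction of $E_{/\Q}$. We shall use repeatedly that a finite $p$-group acting linearly on a nonzero finite $\F_p$-vector space fixes a nonzero vector.

For a number field $F$, the group $\op{Sel}_p(E/F)$ consists of the classes in $H^1(F,E[p])$ which, at every place $v$, lie in the image of the Kummer map $E(F_v)/pE(F_v)\to H^1(F_v,E[p])$. We recall the standard description of this condition at a finite prime $v\nmid D$, cf.\ \cite[Section 3]{SS}. The inertia group $\op{I}_v$ acts trivially on $E[p]$, reduction identifies $E[p]$ with the $p$-torsion of the reduced curve $\widetilde E$, and the Kummer image consists exactly of the classes that vanish on $\op{I}_v$.

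\begin{definition}\label{def TE}
Let $\TE$ be the set of rational primes $\ell\nmid D$ which split completely in $K$ and satisfy $\widetilde E(\F_\ell)[p]=0$.
\end{definition}

\begin{proposition}\label{selmer prop}
Let $L/K$ be a Galois extension of $p$-power degree. Suppose that the primes of $K$ dividing $D$ split completely in $L$, and that every prime of $K$ which ramifies in $L$ lies above $\TE$. Then $\op{Sel}_p(E/L)=0$.
\end{proposition}

\begin{proof}
Put $G:=\op{Gal}(L/K)$. As $G$ is a $p$-group, it suffices to show that $\op{Sel}_p(E/L)^G=0$. For the same reason, $E(K)[p]=0$ implies $E(L)[p]=0$, so inflation-restriction gives
\[H^1(K,E[p])\xrightarrow{\ \sim\ }H^1(L,E[p])^G.\]
Thus any element of $\op{Sel}_p(E/L)^G$ is the restriction of a class $c\in H^1(K,E[p])$. We check that $c$ satisfies the Selmer condition at each place $v$ of $K$. Let $w$ be a place of $L$ above $v$.

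If $v$ is infinite or divides $D$, then $L_w=K_v$ and there is nothing to prove. At the other primes we must show that $c$ vanishes on $\op{I}_v$. This is clear if $v$ is unramified in $L$, because then $\op{I}_v=\op{I}_w$. Otherwise $v$ lies above some $\ell\in\TE$. The restriction of $c$ to $\op{I}_v$ is a Frobenius-equivariant homomorphism $\op{I}_v\to E[p]$. Since $v\nmid p$, it factors through the tame quotient $\op{I}_v\twoheadrightarrow\mu_p$, on which Frobenius acts trivially because $\mu_p\subset K$. Its image is therefore fixed by Frobenius, and so lies in $\widetilde E(\F_\ell)[p]=0$.

Hence $c\in\op{Sel}_p(E/K)=0$.
\end{proof}

We next compute the density of $\TE$. The value $\alpha$ is found in \cite[Lemma 2.12]{PR}, and the argument for positivity may be compared with \cite[Section 2]{FN}.

\begin{lemma}\label{density lemma}
There is a constant $\delta$ with $0<(p-1)\delta<1$ such that
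\begin{equation}\label{cheb}
\#\{\ell\in\TE:\ell\leq t\}=\frac{\delta t}{\log t}+O\left(\frac{t}{(\log t)^2}\right).
\end{equation}
If \eqref{c4} and \eqref{c5} hold, then $\delta=\alpha$.
\end{lemma}

\begin{proof}
Identify $\op{Gal}(K(E[p])/K)$ with $H:=\rho_{E,p}(\op{G}_K)$. By the Weil pairing $H\subseteq\op{SL}_2(\F_p)$, so an element of $H$ fixes a nonzero vector if and only if it is unipotent. A prime $\ell\nmid D\Delta_K$ thus belongs to $\TE$ precisely when its Frobenius in $\op{Gal}(K(E[p])/\Q)$ is a non-unipotent element of $H$. The Chebotarev density theorem, with its usual error term \cite{LO}, gives \eqref{cheb} with
\[\delta=\frac{1}{|B|}\cdot\frac{\#\{h\in H: h\text{ is not unipotent}\}}{|H|}<\frac1{|B|}\leq\frac1{p-1}.\]
Since $E(K)[p]=0$, the group $H$ is not a $p$-group. Unipotent elements have order dividing $p$, so $\delta>0$.

If \eqref{c4} and \eqref{c5} hold, then $H=\op{SL}_2(\F_p)$, of order $p(p^2-1)$. Each of the $p+1$ lines in $\F_p^2$ is the fixed space of $p-1$ unipotent elements. Together with the identity, this gives $p^2$ unipotent elements in all. Therefore $\delta=(p^2-p-1)/\big(|B|(p^2-1)\big)=\alpha$.
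\end{proof}

\section{\bf Kummer extensions with Galois group $B\ltimes\Z/p^n\Z$}\label{s 3}

Since $\mu_q\subset K$, each $a\in K^\times$ defines a cyclic extension $K(\sqrt[q]{a})/K$ of degree dividing $q$. We use two basic facts from Kummer theory.
\begin{itemize}
\item The ramification index of a prime $v\nmid p$ in $K(\sqrt[q]{a})$ is the order of $\op{ord}_v(a)$ in $\Z/q\Z$.
\item If $K(\sqrt[q]{a'})=K(\sqrt[q]{a})$, then $a'\in a^jK^{\times q}$ for some integer $j$.
\end{itemize}

Let $\epsilon:B\to(\Z/q\Z)^\times$ be the cyclotomic character and put $\psi:=\chi_0\epsilon^{-1}$. For $\sigma\in B$, choose an integer $k_\sigma\equiv\psi(\sigma)\bmod q$, with $k_1=1$. Define the \emph{twisted norm}
\[\theta:K^\times\to K^\times,\qquad\theta(b):=\prod_{\sigma\in B}\sigma(b)^{k_\sigma}.\]

\begin{lemma}\label{kummer lemma}
Let $b\in K^\times$. If $L:=K(\sqrt[q]{\theta(b)})$ has degree $q$ over $K$, then it is a $(\G,K)$-extension.
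\end{lemma}

\begin{proof}
Fix a generator $\zeta$ of $\mu_q$ and, for each $\sigma\in B$, a $q$-th root $\beta_\sigma$ of $\sigma(b)$. We use the same letter for $g\in\op{G}_\Q$ and its image in $B$. As $g(\beta_{g^{-1}\sigma})$ is also a $q$-th root of $\sigma(b)$, we may write
\[g(\beta_{g^{-1}\sigma})=\zeta^{c_\sigma(g)}\beta_\sigma,\qquad c_\sigma(g)\in T.\]
Applying $h$ and then $g$ to $\beta_{h^{-1}g^{-1}\sigma}$ shows that $c_\sigma(gh)=c_\sigma(g)+\epsilon(g)c_{g^{-1}\sigma}(h)$. Hence $f:=\sum_{\sigma}\psi(\sigma)c_\sigma$ satisfies
\[f(gh)=f(g)+\epsilon(g)\psi(g)f(h)=f(g)+\chi_0(g)f(h).\]
In other words, $g\mapsto(f(g),g|_K)$ is a homomorphism $\op{G}_\Q\to\G$.

Now $\beta:=\prod_\sigma\beta_\sigma^{k_\sigma}$ is a $q$-th root of $\theta(b)$, and $g(\beta)=\zeta^{f(g)}\beta$ for $g\in\op{G}_K$. The kernel of our homomorphism is therefore $\op{G}_L$. So $L/\Q$ is Galois, and we have an injection $\op{Gal}(L/\Q)\hookrightarrow\G$ taking $\op{Gal}(L/K)$ into $T$. As $[L:K]=q$, it is bijective and takes $\op{Gal}(L/K)$ onto $T$.
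\end{proof}

We now choose the elements $b$. For a positive power $M$ of $D$, let
\[U:=\{b\in K^\times:\op{ord}_v(b-1)\geq\op{ord}_v(M)\text{ for all }v\mid D\}.\]
This is a $B$-stable subgroup of $K^\times$, so $\theta(U)\subseteq U$. By Hensel's lemma, we may fix $M$ so large that every element of $U$ is a $q$-th power in $K_v$ for all $v\mid D$.

For each $\ell\in\TE$, fix a prime $\fp_\ell$ of $K$ above $\ell$. The ray class group of $K$ modulo $M$ is finite. Hence there is a finite set $Z\subset\TE$ such that every $\fp_\ell$ is in the same ray class as $\fp_{z(\ell)}$ for some $z(\ell)\in Z$. For $\ell\in\TE\setminus Z$, we can thus choose
\[b_\ell\in U\qquad\text{with}\qquad(b_\ell)=\fp_\ell\,\fp_{z(\ell)}^{-1}.\]
The set $\TE$ is infinite by Lemma \ref{density lemma}. Fix $\ell_0\in\TE\setminus Z$ and put $\cP:=\TE\setminus(Z\cup\{\ell_0\})$.

\begin{definition}\label{def L}
For a finite set $V\subset\cP$ and a tuple $u=(u_\ell)\in\{1,\dots,p-1\}^V$, set
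\[a_{V,u}:=\theta\Big(b_{\ell_0}\prod_{\ell\in V}b_\ell^{\,p^{n-1}u_\ell}\Big)\qquad\text{and}\qquad L_{V,u}:=K\big(\sqrt[q]{a_{V,u}}\big).\]
\end{definition}

\begin{proposition}\label{construction}
The fields $L_{V,u}$ have the following properties.
\begin{enumerate}
\item[(i)] Each $L_{V,u}$ is a $(\G,K)$-extension, and $\op{Sel}_p(E/L_{V,u})=0$.
\item[(ii)] Distinct pairs $(V,u)$ give distinct fields.
\item[(iii)] There is a constant $C$, independent of $(V,u)$, such that
\[|\Delta_{L_{V,u}}|\leq C\Big(\prod_{\ell\in V}\ell\Big)^{|B|(p^n-p^{n-1})}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $a:=a_{V,u}$ and $L:=L_{V,u}$, and put $u_\ell:=0$ for $\ell\in\cP\setminus V$. Every $\ell\in\TE$ splits completely in $K$, so the primes $\sigma\fp_\ell$, for $\sigma\in B$, are distinct. The definition of $\theta$ then gives
\begin{equation}\label{valuations}
\op{ord}_{\sigma\fp_{\ell_0}}(a)=k_\sigma\qquad\text{and}\qquad\op{ord}_{\sigma\fp_\ell}(a)=k_\sigma p^{n-1}u_\ell\quad\text{for }\ell\in\cP.
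\end{equation}
As $p\nmid k_\sigma$, the ramification index $e_v$ in $L/K$ is $q$ for $v$ above $\ell_0$, and is $p$ for $v$ above $V$. The primes dividing $D$ split completely in $L$, because $a\in U$. Apart from the primes above $Z$, all remaining primes have $\op{ord}_v(a)=0$ and are unramified. In particular $[L:K]=q$, and (i) follows from Lemma \ref{kummer lemma} and Proposition \ref{selmer prop}.

Suppose that $L_{V',u'}=L$, so that $a_{V',u'}\in a^jK^{\times q}$ for some $j$. By \eqref{valuations}, comparing valuations at $\fp_{\ell_0}$ gives $j\equiv1\bmod q$. Comparing them at $\fp_\ell$ then gives $u'_\ell\equiv u_\ell\bmod p$ for all $\ell\in\cP$. This proves (ii).

Finally, $L/K$ is tamely ramified, so
\[|\Delta_L|=|\Delta_K|^q\prod_v\op{Norm}(v)^{q-q/e_v}.\]
Each $\ell\in V$ contributes $\ell^{|B|(q-q/p)}$ to the product. Thus (iii) holds with $C:=|\Delta_K|^q\big(\ell_0\prod_{z\in Z}z\big)^{|B|q}$.
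\end{proof}

\section{\bf A counting result}\label{s 4}

Put $\lambda(m):=(p-1)^r$ if $m$ is a product of $r\geq0$ distinct primes of $\cP$, and $\lambda(m):=0$ otherwise. Then $\lambda(m)$ is the number of pairs $(V,u)$ with $\prod_{\ell\in V}\ell=m$. Set $\kappa:=(p-1)\delta$, so that $0<\kappa<1$. The next estimate is a weak form of a theorem of Wirsing \cite{Wirsing}. Since we need only a lower bound, a standard elementary argument suffices.

\begin{lemma}\label{counting lemma}
As $y\to\infty$, we have $\sum_{m\leq y}\lambda(m)\gg y(\log y)^{\kappa-1}$.
\end{lemma}

\begin{proof}
The estimate \eqref{cheb} also holds for $\cP$. Put $t:=y^{1/6}$. For large $y$, partial summation over the primes $\ell\leq t$ gives
\[\sum_{\ell\leq t}\frac{\lambda(\ell)}{\ell}=\kappa\log\log t+O(1),\qquad\sum_{\ell\leq t}\frac{\lambda(\ell)\log\ell}{\ell}=(\kappa+o(1))\log t\leq\log t.\]
Let $\Pi$ be the product of the primes up to $t$. By the first estimate,
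\[W:=\sum_{d\mid\Pi}\frac{\lambda(d)}{d}=\prod_{\ell\leq t}\Big(1+\frac{\lambda(\ell)}{\ell}\Big)\gg(\log y)^\kappa.\]
Writing $\log d=\sum_{\ell\mid d}\log\ell$ and using the second, we find that
\[\sum_{d\mid\Pi}\frac{\lambda(d)\log d}{d}\leq W\sum_{\ell\leq t}\frac{\lambda(\ell)\log\ell}{\ell}\leq W\log t.\]
The terms with $d>t^2=y^{1/3}$ therefore contribute at most $W/2$ to $W$.

Now consider the products $d\ell$ with $\ell\in\cP$ and $d\leq y^{1/3}<\ell\leq y/d$. They are pairwise distinct, and $\lambda(d\ell)\geq\lambda(d)$. Since $y/d\geq y^{2/3}$, it follows from \eqref{cheb} that there are $\gg y/(d\log y)$ choices of $\ell$, uniformly in $d$. Hence
\[\sum_{m\leq y}\lambda(m)\gg\frac{y}{\log y}\sum_{d\leq y^{1/3}}\frac{\lambda(d)}{d}\geq\frac{yW}{2\log y}\gg y(\log y)^{\kappa-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $y:=(x/C)^{1/(|B|(p^n-p^{n-1}))}$. By Proposition \ref{construction} and Lemma \ref{counting lemma},
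\[N_{\G,K}(E;x)\geq\sum_{m\leq y}\lambda(m)\gg x^{\frac{1}{|B|(p^n-p^{n-1})}}(\log x)^{(p-1)\delta-1}.\]
The assertions about $\delta$ were proved in Lemma \ref{density lemma}.
\end{proof}

\end{document}
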